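# Lieb–Thirring inequalities for functional difference operators at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laptev and Schimmer proved a sharp Lieb–Thirring inequality for $2\cosh(bP)-V$, assuming that this operator is bounded below by $-2$. They conjectured that the assumption can be dropped. We prove an inequality with the same sharp constant that holds for every integrable $V\ge0$ and reduces to theirs under their assumption. Its weight differs from the conjectured one by a factor $1-O(1/\log|\lambda|)$ as $\lambda\to-\infty$. We show that the conjecture itself is false and that a correction of this order is necessary. We also determine exactly which finite lists of eigenvalues obey the conjectured bound.

## 1. Introduction and results

Let $b>0$ and $P=-i\,d/dx$. Let $V$ be a finite nonnegative measure on $\mathbb R$, for example a function $0\le V\in L^1$. Put
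$$W_V=2\cosh(bP)-V,\qquad M(V)=\frac1{2\pi b}\int_{\mathbb R}dV .$$
The operator $W_V$ is defined as a form sum in $L^2(\mathbb R)$ and has essential spectrum $[2,\infty)$. Let $\lambda_1\le\lambda_2\le\cdots$ be its eigenvalues below $2$, repeated with multiplicity. Define the decreasing function
$$
F(\lambda)=\begin{cases}\dfrac{\sin\omega}{\omega},&\lambda=-2\cos\omega,\quad 0\le\omega<\pi,\\[2mm] \dfrac{\sinh\kappa}{\kappa},&\lambda=-2\cosh\kappa,\quad \kappa=\kappa(\lambda)>0.\end{cases}
$$

### Known results

Laptev and Schimmer [LS, Theorem 1.1] proved that
$$\sum_jF(\lambda_j)\le M(V)\tag{1.1}$$
provided $W_V\ge-2$. Equality holds for a point mass. Their proof also allows one eigenvalue below $-2$, and they conjectured that (1.1) holds without restriction [LS, Remark 1.2]. Ilyin, Laptev, Schimmer and Zernova [ILSZ] proved the corresponding bound for each individual eigenvalue, including for complex potentials.

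To my knowledge, the only previous unrestricted bound for an eigenvalue sum in terms of $\int V$ is
$$\sum_j\sqrt{2-\lambda_j}\le\pi M(V).$$
It is deduced in [LS] from the sharp Schrödinger inequality of Hundertmark, Lieb and Thomas [HLT]. Its weight grows like $|\lambda|^{1/2}$, whereas $F(\lambda)\sim|\lambda|/(2\log|\lambda|)$.

### New results

Let $n$ be the number of eigenvalues below $-2$, and put $\kappa_j=\kappa(\lambda_j)$ for $j\le n$.

**Theorem 1.** *For every finite nonnegative measure $V$,*
$$\boxed{\ \sum_{\lambda_j\ge-2}\frac{\sin\omega_j}{\omega_j}+\sum_{\lambda_j<-2}\frac{6+\sinh\kappa_j}{6+\kappa_j}\le\frac1{2\pi b}\int_{\mathbb R}dV.\ }\tag{1.2}$$
*More generally,*
$$\sum_{j>n}F(\lambda_j)+\sum_{j\le n}\Big(1+\frac{\sinh\kappa_j-\kappa_j}{s_j}\Big)\le M(V)\tag{1.3}$$
*holds for each of the following choices:*

- (a) $s_j=\kappa_j+6$, *which is* (1.2);
- (b) $s_j=\kappa_j\log4$;
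- (c) *any numbers $s_j\ge\kappa_j$ such that $s_j/s_{j+1}$ is an integer for all $j<n$.*

Each of these contains the theorem of [LS], which is the case $n=0$. The conjecture corresponds to $s_j=\kappa_j$. Part (b) gives the conjectured inequality up to a universal factor:
$$\sum_jF(\lambda_j)\le(\log 4)\,M(V),\qquad\log4=1.386\ldots\tag{1.4}$$
Choosing $s_j\in\kappa_12^{\mathbb Z}$ in (c) shows that (1.3) also holds with $s_1=\kappa_1$ and $s_j=2\kappa_j$ for $j\ge2$. That version is an equality for point masses of every strength.

The next theorem settles the conjecture.

**Theorem 2.** *For $E_1\le\dots\le E_N<2$, let*
$$m(E)=\inf\{M(V):\ 0\le V\in C_c^\infty(\mathbb R),\ \lambda_j\le E_j\text{ for }1\le j\le N\}.$$
*Then $m(E)\le\sum_jF(E_j)$. Equality holds if and only if $\kappa(E_j)/\kappa(E_{j+1})$ is an integer for every $j<N$ with $E_{j+1}<-2$. In particular, (1.1) fails for some $0\le V\in C_c^\infty(\mathbb R)$.*

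Write (1.2) as $\sum_j\Phi(\lambda_j)\le M(V)$. Then $\Phi\le F$, and $\Phi/F=1-O(1/\kappa)$ as $\lambda\to-\infty$. Both the order of this correction and the constant in (1.2) are optimal.

**Theorem 3.**

(i) *Let $\Psi\ge0$ satisfy $\sum_j\Psi(\lambda_j)\le M(V)$ for all $0\le V\in C_c^\infty(\mathbb R)$. If $\Psi(-2\cosh\kappa)\ge\sinh\kappa/(\kappa+a)$ for all large $\kappa$, then $a\ge\log4-1>0$.*

(ii) *Every $0\le V\in L^1(\mathbb R)$ saturates (1.2) at strong coupling:*
$$\lim_{\alpha\to\infty}\frac1\alpha\sum_j\Phi(\lambda_j(\alpha V))=\lim_{\alpha\to\infty}\frac1\alpha\sum_jF(\lambda_j(\alpha V))=M(V).$$

Two numbers are not determined here. The best replacement for $6$ in (1.2) lies in $[\log4-1,\,6]$, and the best constant in (1.4) lies in $(1.003,\,\log4]$.

We use the majorisation method of Hundertmark, Laptev and Weidl [HLW], as adapted in [LS]. Below $-2$ it applies only to integer ratios of $\kappa$. The main new step, in Section 4, replaces it by a two-sided differential inequality for a Fredholm determinant. The counterexample places a second point mass at a node of an eigenfunction, an idea that Förster and Östensson [FÖ] used for polyharmonic operators.

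By scaling, we take $b=1$ from now on.

## 2. Reduction

For a compact operator $A\ge0$, let $\mu_1(A)\ge\mu_2(A)\ge\cdots$ be its eigenvalues, padded with zeros. For $\mu>0$ put $\mathcal N(\mu,A)=\#\{j:\mu_j(A)\ge\mu\}$.

Write $A\prec A'$ if $\sum_{j\le m}\mu_j(A)\le\sum_{j\le m}\mu_j(A')$ for all $m$. By Ky Fan's inequality, this holds whenever $A$ is an average of unitary conjugates of $A'$. If $A_1\prec\dots\prec A_N$, induction on $m$ gives $\sum_{j\le m}\mu_j(A_j)\le\sum_{j\le m}\mu_j(A_m)$. Hence
$$\sum_{j\le N}\mu_j(A_j)\le\operatorname{tr}A_N.\tag{2.1}$$

For $\lambda<2$, the free resolvent has kernel $G_\lambda(x-y)$, where [LS, (2.1)]
$$G_\lambda(x)=\frac1{2\pi}\int_{\mathbb R}\frac{e^{ix\xi}\,d\xi}{2\cosh\xi-\lambda}=\frac{\sinh\omega x}{2\sin\omega\,\sinh\pi x},\tag{2.2}$$
with $\omega=i\kappa$ if $\lambda<-2$.

Regarded as a map from $L^2(\mathbb R)$ to $L^2(dV)$, the operator $S_\lambda=(W_0-\lambda)^{-1/2}$ is Hilbert–Schmidt, with squared norm $M(V)/F(\lambda)$. Thus $V$ is relatively form compact, which justifies the definition of $W_V$. The operator $K_\lambda=S_\lambda S_\lambda^*$ on $L^2(dV)$ has kernel $G_\lambda(x-y)$. The Birman–Schwinger principle states that
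$$\lambda_j\le\lambda\iff\mu_j(K_\lambda)\ge1,\tag{2.3}$$
and likewise with strict inequalities.

Put $L_\lambda=F(\lambda)K_\lambda$, so that $\operatorname{tr}L_\lambda=M(V)$. Let $U_q$ be multiplication by $e^{2iqx}$ on $L^2(dV)$.

**Lemma 4.** *Let $\lambda\le\lambda'<2$. Suppose that $\lambda'\ge-2$, or that $\lambda'<-2$ and $\kappa(\lambda)/\kappa(\lambda')$ is an integer. Then $L_\lambda\prec L_{\lambda'}$.*

The first case is [LS, Lemma 3.3].

*Proof.* It suffices to show that the kernel of $L_\lambda$ is that of $L_{\lambda'}$ multiplied by $g(x-y)$, where $g$ is the Fourier transform of a probability measure. Then $L_\lambda$ is an average of the operators $U_qL_{\lambda'}U_{-q}$.

- If $-2\le\lambda<\lambda'$, then $g(x)=\omega'\sinh(\omega x)/(\omega\sinh\omega'x)$. This is a rescaled and normalised copy of (2.2), with parameter $\pi\omega/\omega'<\pi$.
- If $\lambda<\lambda'=-2$, then $g(x)=\sin(\kappa x)/(\kappa x)$.
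- If $\kappa=m\kappa'$, then $g(x)=m^{-1}\sum_{l=0}^{m-1}e^{i(m-1-2l)\kappa'x}$.

The case $\lambda<-2<\lambda'$ follows by transitivity. ∎

We now isolate the part of $K_{-2}=L_{-2}$ that exceeds $1$. Define
$$Q=(K_{-2}-1)_+,\qquad Q_q=U_qQU_{-q},\qquad B_s=\int_0^sQ_q\,dq,\qquad t(s)=\sinh s-s .$$
The map $s\mapsto B_s$ is nondecreasing and $C^1$ in trace norm, and $\operatorname{tr}B_s=s\operatorname{tr}Q$.

**Lemma 5.** *We have*
$$n+\operatorname{tr}Q+\sum_{j>n}F(\lambda_j)\le M(V),\tag{2.4}$$
$$\mu_j(B_s)\ge t(s)\qquad\text{for }j\le n,\ 0<s\le\kappa_j.\tag{2.5}$$

*Proof.* By (2.3), exactly $n$ eigenvalues of $K_{-2}$ exceed $1$. Their sum is $n+\operatorname{tr}Q$. Also $\mu_j(L_{\lambda_j})=F(\lambda_j)$. So (2.4) follows from Lemma 4 and (2.1), with $A_j=L_{-2}$ for $j\le n$ and $A_j=L_{\lambda_j}$ for $j>n$.

Next let $\lambda=-2\cosh s$. By (2.2),
$$\sinh s\;G_\lambda(x)=\frac{\sin sx}{x}\,G_{-2}(x).$$
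Since $K_{-2}\le1+Q$, it follows that
$$\sinh s\;K_\lambda=\int_{-s/2}^{s/2}U_qK_{-2}U_{-q}\,dq\le s+U_{-s/2}B_sU_{s/2}.$$
If $s\le\kappa_j$, then $\mu_j(K_\lambda)\ge1$, and the min–max principle gives (2.5). ∎

By (2.4), Theorem 1 follows once we prove, for each choice of $s_j$, that
$$\sum_{j\le n}\frac{t(\kappa_j)}{s_j}\le\operatorname{tr}Q.\tag{2.6}$$
We may assume $n\ge1$.

## 3. Proof of Theorem 1(b) and (c)

For a positive integer $m$ we have $B_{ms}=\sum_{l=0}^{m-1}U_{ls}B_sU_{-ls}$. Hence $B_{ms}/(ms)\prec B_s/s$.

In case (c), (2.5) gives $t(\kappa_j)\le\mu_j(B_{\kappa_j})\le\mu_j(B_{s_j})$. Applying (2.1) to $A_j=B_{s_j}/s_j$ proves (2.6).

For (b), let $\theta\in[0,1)$, and let $s_j(\theta)$ be the least element of $2^{\theta+\mathbb Z}$ that is at least $\kappa_j$. These numbers satisfy the hypothesis of (c). Average (2.6) over $\theta$ and use
$$\int_0^1\frac{d\theta}{s_j(\theta)}=\frac1{\kappa_j}\int_0^12^{-\theta}\,d\theta=\frac1{\kappa_j\log4}.\qquad∎$$

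## 4. Proof of Theorem 1(a)

### Step 1. A determinant inequality

**Lemma 6.** *For $s,z>0$,*
$$\operatorname{tr}\log\frac{z+2B_s}{z+B_s}\le s\operatorname{tr}\big(Q_s(z+B_s)^{-1}\big)\le\operatorname{tr}\log\Big(1+\frac{B_s}z\Big).$$

*Proof.* Put $D(s)=\operatorname{tr}\log(1+B_s/z)$. Conjugation by $U_{-s}$ gives
$$D'(s)=\operatorname{tr}\big(Q_s(z+B_s)^{-1}\big)=\operatorname{tr}\Big(Q\Big(z+\int_{-s}^0Q_q\,dq\Big)^{-1}\Big).$$
Inversion reverses the operator order, so $D'$ is nonincreasing. (This is a continuous analogue of the classical monotonicity of ratios of consecutive Toeplitz determinants [GS].) Since $D(0)=0$,
$$D(2s)-D(s)\le sD'(s)\le D(s).$$
Finally, $B_{2s}$ is the mean of $2B_s$ and $U_s(2B_s)U_{-s}$. Concavity of $A\mapsto\operatorname{tr}\log(1+A)$ gives $D(2s)\ge\operatorname{tr}\log(1+2B_s/z)$. ∎

Define positive measures $\nu_s$ on $[0,\infty)$ by
$$\nu_s(f)=\int f(\mu)\,\nu_s(d\mu)=\operatorname{tr}\big(Q_sf(B_s)\big).$$
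Each has mass $\operatorname{tr}Q$ and is supported in $[0,s\operatorname{tr}Q]$. They depend weakly continuously on $s$. Moreover,
$$\int_0^s\nu_\sigma(d\mu)\,d\sigma=\mathcal N(\mu,B_s)\,d\mu.\tag{4.1}$$
Indeed, both sides are compactly supported measures whose $m$-th moment is $\operatorname{tr}B_s^{m+1}/(m+1)$, for every $m\ge0$.

In particular, $\operatorname{tr}f(B_s)=\int_0^s\nu_\sigma(f')\,d\sigma$ for $f\in C^1$ with $f(0)=0$. After multiplication by $z$, Lemma 6 therefore reads
$$\int_0^s\nu_\sigma\Big(\frac1{(1+\mu/z)(1+2\mu/z)}\Big)d\sigma\le s\,\nu_s\Big(\frac1{1+\mu/z}\Big)\le\int_0^s\nu_\sigma\Big(\frac1{1+\mu/z}\Big)d\sigma.\tag{4.2}$$

### Step 2. Combining the two bounds

For $x\ge0$ set
$$u(x)=1+\frac{13}{12}\Big(\frac1{13+x}-\frac1{1+13x}\Big)=1+\frac{13(x-1)}{(13+x)(1+13x)},$$
$$v(x)=1+\frac{13}{12}\Big(\frac1{13+x}-\frac1{(1+13x)(1+26x)}\Big).$$
The function $u$ is chosen to dominate the indicator function of $[1,\infty)$.

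Let $\tau>0$. Use the upper bound in (4.2) with $z=13\tau$, the lower bound with $z=\tau/13$, and the equality of the masses of the $\nu_\sigma$. This gives
$$s\,\nu_s\big(u(\mu/\tau)\big)\le\int_0^s\nu_\sigma\big(v(\mu/\tau)\big)\,d\sigma.\tag{4.3}$$

Put $v_0(x)=1-\frac1{(1+13x)(1+26x)}$. The formulas give $0\le u\le v$ and $0\le v_0(x)\le\min(1,39x)$, as well as
$$u(x)\ge\frac{14x}{1+13x}\quad(x\le1),\qquad u(x)\ge1\quad(x\ge1),\tag{4.4}$$
$$v\le\frac{13}{12}v_0,\qquad v(x)-1\le\frac{13}{12(13+x)}\le\frac{\sqrt{13}}{24\sqrt x}.\tag{4.5}$$

Define
$$I(s,\mu)=\int_s^\infty v\Big(\frac\mu{t(\sigma)}\Big)\frac{d\sigma}{\sigma^2},\qquad
Z(s,\mu)=\begin{cases}\dfrac16-I(6,\mu),&s<6,\\[2mm]\dfrac{u(\mu/t(s))}s-I(s,\mu),&s\ge6.\end{cases}$$
Take $\tau=t(s)$ in (4.3), divide by $s^2$ and integrate over $s\ge6$. The integrals converge, because the right side of (4.3) is then $O(s^2/t(s))$. Apply Tonelli's theorem and add the identity $\frac16\int_0^6\nu_s(1)\,ds=\operatorname{tr}Q$. With $d\nu=\nu_s(d\mu)\,ds$, we obtain
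$$\iint Z\,d\nu\le\operatorname{tr}Q.\tag{4.6}$$

### Step 3. A pointwise lower bound for $Z$

We will repeatedly use
$$t'(s)-t(s)=s-1+e^{-s}\in[0,s].\tag{4.7}$$
For $\mu>0$ write $k=k(\mu)=t^{-1}(\mu)$, and put
$$\varphi(\mu)=\frac d{d\mu}\,\frac{\mu}{k(\mu)+6}=\frac1{k+6}-\frac{t(k)}{t'(k)(k+6)^2}.$$
Then $0<\varphi\le1/(k+6)$.

For $k\ge6$ we even have $\varphi\le1/(k+7)$. This is equivalent to $t'(k)\ge(k+7)(t'(k)-t(k))$, which follows from (4.7) and
$$t'(k)\ge\frac{k^2}2+\frac{k^4}{24}+\frac{k^6}{720}\ge3k^2\ge k(k+7).$$

**Lemma 7.** *For $s\ge0$ and $\mu>0$, we have $Z(s,\mu)\ge\varphi(\mu)\,\mathbf 1_{\{s\le k(\mu)\}}$.*

*Proof.* First let $s\ge6$ and $x=\mu/t(s)$. Since $t'\ge t$,
$$\int_s^\infty v_0\Big(\frac\mu{t(\sigma)}\Big)d\sigma\le\int_0^xv_0(y)\frac{dy}y=\log\frac{(1+26x)^2}{1+13x}\le\log(1+52x).$$
Now $0\le v_0\le1$ and $\sigma^{-2}$ is decreasing. So for every $h\ge\log(1+52x)$, (4.5) gives
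$$I(s,\mu)\le\frac{13}{12}\int_s^{s+h}\frac{d\sigma}{\sigma^2}=\frac{13}{12}\,\frac h{s(s+h)}.\tag{4.8}$$
The following three cases cover all $(s,\mu)$.

*Case 1: $s\ge6$ and $s>k$.* Here $x<1$. Taking $h=52x$ in (4.8) and using (4.4),
$$sI(s,\mu)\le\frac{13}{12}\,\frac{52x}{6+52x}\le\frac{14x}{1+13x}\le u(x).$$
The middle inequality reduces to $13x\le83$. Thus $Z\ge0$.

*Case 2: $s<6$ and $k\le6$.* The function $t(k)/k^3$ is increasing, so $x:=\mu/t(6)\le(k/6)^3$. With $h=6k/7$,
$$52x\le52\Big(\frac7{36}\Big)^3h^3\le\frac25h^3\le\frac{h^2}2+\frac{h^3}6+\frac{h^4}{24}\le e^h-1.$$
Here we used $h^2/2+h^4/24\ge h^3/\sqrt{12}$. Hence (4.8) applies at $s=6$ and gives
$$6I(6,\mu)\le\frac{13}{12}\,\frac k{k+7}\le\frac k{k+6},$$
where the last step uses $k\le6$. Therefore $Z\ge1/(k+6)\ge\varphi$.

*Case 3: $k\ge6$ and $s\le k$.* Put $s'=\max(s,6)$. By (4.4),
$$Z\ge\frac1{s'}-I(s',\mu)=\frac1k-I(k,\mu)-\int_{s'}^k\Big(v\Big(\frac\mu{t(\sigma)}\Big)-1\Big)\frac{d\sigma}{\sigma^2}.$$
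Since $\log53<4$, (4.8) gives $I(k,\mu)\le13/(3k(k+4))$.

For $6\le\sigma=k-y\le k$, we have $\mu/t(\sigma)\ge e^y$ and $k/\sigma\le1+y/6$. By (4.5), the last integral is at most
$$\frac{\sqrt{13}}{24k^2}\int_0^\infty e^{-y/2}\Big(1+\frac y6\Big)^2dy=\frac{\sqrt{13}}{24k^2}\cdot\frac{34}9<\frac3{5k^2}.$$
Consequently
$$k^2\Big(Z-\frac1{k+7}\Big)\ge\frac{7k}{k+7}-\frac{13k}{3(k+4)}-\frac35 .$$
At $k=6$ the right side equals $42/13-16/5>0$. Its derivative $49/(k+7)^2-52/(3(k+4)^2)$ is positive for $k\ge6$. Hence $Z\ge1/(k+7)\ge\varphi$. ∎

### Step 4. Conclusion

Let $k_m(\mu)=2^{-m}\lceil2^mk(\mu)\rceil$, and let
$$\Omega_m=\{(s,\mu):0<\mu\le t(\kappa_1),\ 0\le s\le k_m(\mu)\}.$$
By (2.5) and the monotonicity of $B_s$,
$$\mathcal N(\mu,B_{k_m(\mu)})\ge\#\{j\le n:t(\kappa_j)\ge\mu\}.$$
The function $k_m$ takes finitely many values on $(0,t(\kappa_1)]$, so (4.1) gives
$$\iint_{\Omega_m}\varphi\,d\nu=\int_0^{t(\kappa_1)}\varphi(\mu)\,\mathcal N(\mu,B_{k_m(\mu)})\,d\mu\ge\sum_{j\le n}\int_0^{t(\kappa_j)}\varphi\,d\mu=\sum_{j\le n}\frac{t(\kappa_j)}{\kappa_j+6}.$$
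The sets $\Omega_m$ have finite measure and decrease to a subset of $\{s\le k(\mu)\}$. The line $\mu=0$ is $\nu$-null by (4.1). By Lemma 7 and (4.6), the limit of the left side is therefore at most $\operatorname{tr}Q$. This proves (2.6) in case (a) and completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

**The lower bound.** Suppose the integrality condition holds and $\lambda_j\le E_j$ for $j\le N$. By (2.3), $F(E_j)\le\mu_j(L_{E_j})$. By Lemma 4, $L_{E_1}\prec\dots\prec L_{E_N}$. So (2.1) gives $\sum_jF(E_j)\le M(V)$.

**Smoothing and combining potentials.** Let $V$ have compact support, and let $V_\eta$ be its mollification at scale $\eta$. Then
$$\Big|\int|\psi|^2\,d(V-V_\eta)\Big|\le C\sqrt\eta\,\|\psi\|_{H^1}^2.$$
Since $W_0\ge2+P^2$, each eigenvalue $\lambda_j(V)$ is the limit of $\lambda_j(V_\eta)$ as $\eta\to0$. Also $M(V_\eta)=M(V)$.

Now suppose that the eigenvalues of compactly supported measures $V^{(1)},\dots,V^{(p)}$ together form the list $E$. We claim that
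$$m(E)\le\sum_lM(V^{(l)}).\tag{5.1}$$

Let $V_R$ be the sum of the translates of $V^{(l)}$ by $lR$. Use the translated eigenfunctions as trial functions. For different $l$, their overlaps in $L^2$ and in the form of $W_0$ tend to zero as $R\to\infty$, by the Riemann–Lebesgue lemma. The potential terms involving different translates also tend to zero, since $H^1$ functions vanish at infinity. Hence $\limsup_{R\to\infty}\lambda_j(V_R)\le E_j$.

For $\varepsilon>0$ we have $W_{(1+\varepsilon)V}-2\le(1+\varepsilon)(W_V-2)$. Thus $\lambda_j((1+\varepsilon)V_R)<E_j$ for large $R$. Mollifying and letting $\varepsilon\to0$ proves (5.1).

**The upper bound.** For $V=2\pi c\,\delta_0$, the operator $L_\lambda$ is the number $c$. So the only eigenvalue is the solution of $F(\lambda)=c$. Using one point mass for each $E_j$ in (5.1) gives $m(E)\le\sum_jF(E_j)$.

**Strict inequality.** Suppose two consecutive entries of $E$ are $-2\cosh\kappa$ and $-2\cosh\kappa'$, where $\kappa>\kappa'>0$ and $\kappa/\kappa'$ is not an integer. Let $F_1>F_2$ be the corresponding values of $F$. Take
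$$V=2\pi(c_1\delta_0+c_2\delta_d),\qquad d=\pi/\kappa'.$$
Then $W_V$ has at most two eigenvalues below $2$. The equation $\det(F(\lambda)-L_\lambda)=0$ for them is
$$(F(\lambda)-c_1)(F(\lambda)-c_2)=c_1c_2\Big(\frac{G_\lambda(d)}{G_\lambda(0)}\Big)^2.\tag{5.2}$$
The ratio $G_\lambda(d)/G_\lambda(0)$ vanishes at $\kappa'$. At $\kappa$ it equals
$$g=\frac{\pi\sin(\pi\kappa/\kappa')}{\kappa\sinh(\pi^2/\kappa')}\ne0.$$
Choose
$$c_2=F_2,\qquad c_1=\frac{F_1(F_1-F_2)}{F_1-F_2+g^2F_2}\in(0,F_1).$$
Both prescribed energies then solve (5.2), while $M(V)=c_1+c_2<F_1+F_2$. Use this measure in (5.1), together with one point mass for each remaining entry. This gives $m(E)<\sum_jF(E_j)$. ∎

For $(\kappa,\kappa')=(8,6)$ these formulas give $(F_1+F_2)/(c_1+c_2)=1.0034\ldots$. This is the lower bound stated in Section 1 for the best constant in (1.4).

## 6. Proof of Theorem 3

Let $\ell(\xi)=(1+e^{-\xi})^{-1}$. For $\lambda=-2\cosh\kappa$, the operator $2\sinh\kappa\,(W_0-\lambda)^{-1}$ has symbol
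$$\chi_\kappa(\xi)=\frac{\sinh\kappa}{\cosh\xi+\cosh\kappa}=\ell(\xi+\kappa)-\ell(\xi-\kappa)=(\ell'*\mathbf 1_{[-\kappa,\kappa]})(\xi).\tag{6.1}$$
In particular, $0<\chi_\kappa<1$ and $\int\chi_\kappa=2\kappa$.

### Part (i)

After increasing $a$ by an arbitrarily small amount, we may assume that
$$\Psi(-2\cosh\kappa)\ge f(\kappa):=\frac{e^\kappa}{2(\kappa+a)}$$
for large $\kappa$. Fix $r>0$, let $s$ be large, and put $\rho=e^{s+r}$ and $\varepsilon=e^{-r}$. Consider the comb
$$V_N=\frac{\pi\rho}s\sum_{m=1}^N\delta_{m\pi/s},\qquad M(V_N)=\frac{N\rho}{2s}.$$

For $\kappa=s+\beta$ with $\beta>0$, the operator $2\sinh\kappa\,K_\lambda$ is an $N\times N$ Toeplitz matrix. By (6.1), its $2s$-periodic symbol is
$$\rho\sum_{l\in\mathbb Z}\chi_\kappa(\xi+2sl)=\rho\Big(1+\sum_{l\in\mathbb Z}\chi_\beta(\xi-s+2sl)\Big)\ge\rho\big(1+\chi_\beta(\xi-s)\big).\tag{6.2}$$
Since $\rho>2\sinh(s+r)$, there are exactly $N$ eigenvalues, and all have $\kappa_j>s+r$. Mollifying as in Section 5, the hypothesis on $\Psi$ gives
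$$\frac{\rho}{2s}\ge\frac1N\sum_jf(\kappa_j)=f(s+r)+\int_{s+r}^\infty f'(\kappa)\,\frac{\#\{j:\kappa_j\ge\kappa\}}N\,d\kappa.\tag{6.3}$$

Let $0<y<1-\varepsilon$ and $\beta=r+\log(1+y)$, so that $2\sinh\kappa<\rho(1+y)$. By (6.1), $\chi_\beta(\xi)>\ell(\beta-|\xi|)-\varepsilon$. Hence $\chi_\beta(\xi)>y$ whenever
$$|\xi|\le q(y):=r+\log(1+y)+\log\frac{1-y-\varepsilon}{y+\varepsilon}.$$
For large $s$ we have $q(y)\le2r+\log2\le s$.

Szegő's theorem [GS] states that the empirical eigenvalue distributions of Toeplitz matrices with a bounded real symbol converge weakly to the distribution of the symbol. Together with (6.2) and (2.3), it yields
$$\liminf_{N\to\infty}\frac{\#\{j:\kappa_j\ge\kappa\}}N\ge\frac{q(y)_+}s.$$
With $\kappa=s+r+\log(1+y)$ we have $\frac d{dy}f(\kappa)=\frac\rho{2s}(1+O(1/s))$, uniformly in $y$. Fatou's lemma in (6.3) now gives
$$1\ge\frac s{s+r+a}+\frac{1+O(1/s)}s\int_0^{1-\varepsilon}q(y)_+\,dy.$$
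Multiply by $s$ and let $s\to\infty$. We obtain
$$r+a\ge\int_0^{1-\varepsilon}q(y)\,dy=(1-\varepsilon)r+\int_0^{1-\varepsilon}\log(1+y)\,dy+\int_\varepsilon^1\log\frac{1-y}y\,dy.$$
Letting $r\to\infty$ gives $a\ge\int_0^1\log(1+y)\,dy=\log4-1$. ∎

### Part (ii)

The operator $A_\kappa=\chi_\kappa(P)^{1/2}V\chi_\kappa(P)^{1/2}$ has the same nonzero eigenvalues as $2\sinh\kappa\,K_\lambda$. We first show that, for $y>0$,
$$\lim_{\kappa\to\infty}\frac\pi\kappa\operatorname{tr}(A_\kappa-y)_+=\int(V-y)_+\,dx.\tag{6.4}$$

Suppose $0\le V\in C_c^\infty$ and $m\ge1$. With $\widehat V(\xi)=\int e^{-ix\xi}V\,dx$ and $\xi_{m+1}=\xi_1$,
$$\operatorname{tr}A_\kappa^m=(2\pi)^{-m}\int\prod_{l=1}^m\widehat V(\xi_l-\xi_{l+1})\,\chi_\kappa(\xi_l)\,d\xi_1\cdots d\xi_m.$$
For fixed $\eta_1,\dots,\eta_m$, the quantity $(2\kappa)^{-1}\int\prod_l\chi_\kappa(\xi+\eta_l)\,d\xi$ lies in $[0,1]$ and tends to $1$. Dominated convergence gives $\frac\pi\kappa\operatorname{tr}A_\kappa^m\to\int V^m$.

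Since $0\le A_\kappa\le\|V\|_\infty$, uniform polynomial approximation of $(x-y)_+/x$ proves (6.4) for such $V$. Both $\frac\pi\kappa\operatorname{tr}(A_\kappa-y)_+$ and $\int(V-y)_+$ are $1$-Lipschitz in $V\in L^1$, because
$$\|A_\kappa(V)-A_\kappa(V')\|_1\le\frac\kappa\pi\|V-V'\|_{L^1}.$$
So (6.4) holds for all $0\le V\in L^1$.

These functions of $y$ are convex, so their one-sided derivatives converge wherever the limit is differentiable. Thus
$$\frac\pi\kappa\,\mathcal N(y,A_\kappa)\to|\{V>y\}|$$
for all but countably many $y>0$.

Let $H(\kappa)=(6+\sinh\kappa)/(6+\kappa)$. It is increasing, and $H'(\kappa)\sim\cosh\kappa/\kappa$. Fix $R>0$, and let $\lambda_j,\kappa_j$ refer to $\alpha V$. By (2.3) and the substitution $y=2\sinh\kappa/\alpha$,
$$\frac1\alpha\sum_{\kappa_j\ge R}H(\kappa_j)\ge\frac1\alpha\int_R^\infty H'(\kappa)\,\mathcal N\Big(\frac{2\sinh\kappa}\alpha,A_\kappa\Big)d\kappa=\int_{2\sinh R/\alpha}^\infty\frac{H'(\kappa)}{2\cosh\kappa}\,\mathcal N(y,A_\kappa)\,dy.$$
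For fixed $y$, we have $\kappa\to\infty$ as $\alpha\to\infty$. By Fatou's lemma, the lower limit of the right side is at least
$$\frac1{2\pi}\int_0^\infty|\{V>y\}|\,dy=M(V).$$
Together with (1.2), this proves $\alpha^{-1}\sum_j\Phi(\lambda_j)\to M(V)$.

It also shows that, for every $R$, the eigenvalues above $-2\cosh R$ contribute only $o(\alpha)$ to $\sum_j\Phi(\lambda_j)$. The ratio $F/\Phi$ is bounded and tends to $1$ at $-\infty$. Hence the same limit holds with $F$ in place of $\Phi$. ∎
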